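# Mapping class group dynamics on the characters of linear Lie groups.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected linear Lie groups $G$ for which, in large genus, the mapping class group acts ergodically on the $G$-characters of each topological type. They are the amenable groups with $\mathrm H^2_c(G,\mathbb R)=0$. For such a group, the action on Zariski dense characters is ergodic in every genus where they exist, except possibly the smallest one. This exception does occur.

## Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\Gamma$, and let $G\subset \mathrm{GL}_n(\mathbb R)$ be a connected Lie subgroup. The action of $\mathrm{Mod}(S)$ on $\chi(\Gamma,G)=\mathrm{Hom}(\Gamma,G)/G$ preserves the *type* of a representation, that is, the obstruction in $\pi_1G$ to lifting it to the universal cover.

For compact $G$ the action is ergodic on each type, by Goldman [Go2] for $\mathrm{SU}(2)$ and Pickrell–Xia [PX] in general. Ghazouani [Gh1] proved ergodicity for the non-compact group $\mathrm{Aff}(\mathbb C)$, and studied the orbit closures in [Gh2]. He also noted that ergodicity fails for the translations and for the Euclidean motions of the plane, where a volume is preserved. For $\mathrm{PSL}_2(\mathbb R)$ the action on the Teichmüller components is proper; see [Lin, Wan] for recent results on other components, and [CMS] for a survey.

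We find all the linear groups to which Ghazouani's theorem extends.

**Theorem 1.** *Let $G$ be a connected linear Lie group. For all sufficiently large $g$, the following are equivalent.*

1. *$\mathrm{Mod}(S)$ acts ergodically on each type in $\chi(\Gamma,G)$.*
2. *$G$ is amenable and its continuous cohomology group $\mathrm H^2_c(G,\mathbb R)$ vanishes.*

On Zariski dense characters, which play the role of the non-abelian characters of [Gh1], we obtain the optimal genus bound. Put $\mathfrak n=[\mathfrak g,\mathrm{rad}\,\mathfrak g]$. For a simple complex $G$-module $V$, put $m_V=\dim\mathrm{Hom}_G(\mathfrak n_{\mathbb C},V)$. Let $g_0=g_0(G)$ be the least integer $\ge2$ such that
$$m_V+m_{V^*}\le(2g_0-2)\dim V\quad\text{for all }V.$$

**Theorem 2.** *Let $G$ be connected, linear and amenable, with $\mathrm H^2_c(G,\mathbb R)=0$.*

1. *Zariski dense representations $\Gamma\to G$ exist if and only if $g\ge g_0$.*
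2. *If $g>g_0$, then $\mathrm{Mod}(S)$ acts ergodically on the Zariski dense characters of each type.*

*Moreover, for every $g\ge2$ there is such a group with $g_0=g$ for which the action is not ergodic.*

The following groups satisfy the hypotheses with $g_0=2$, so ergodicity holds for all $g\ge3$:

- the direct similarities of $\mathbb R^n$, and more generally the identity component of a minimal parabolic subgroup in any simple group of rank one;
- the motion groups $\mathrm{SO}(n)\ltimes\mathbb R^n$ for $n\ge3$;
- the groups $K\ltimes\mathfrak k$ with $K$ compact semisimple. Here the theorem says that the action on the tangent bundle of each component of $\chi(\Gamma,K)$ is ergodic.

For $\mathrm{Aff}(\mathbb C)$ the proof also works in genus two (Section 5.2).

As in [Gh1], we fiber the representations over their linear parts and study the Torelli group along the fibers. There are two new difficulties.

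- The fibers are no longer linear. We produce one open orbit from a representation which is trivial on a handle, and a divisor argument shows that this orbit has full measure. Trivial handles are a familiar device for finite targets [DT].
- If $G$ is not solvable, the Torelli group moves the fibers. We bring them back with analytic limits of mapping classes. This uses the iterated commutators of Ghys [Ghy], applied to character varieties in [RR], and successive approximations in the style of Solovay–Kitaev [DN].

We use the following conventions.

- $\mathrm{Hom}(\Gamma,G)$ carries the Lebesgue class of the dense open set where it is an analytic submanifold of $G^{2g}$. A set of characters is null if its preimage is. Ergodic means that invariant measurable sets are null or conull.
- A representation is *dense* if its image is dense. It is *Zariski dense* if its image has the same Zariski closure as $G$.
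- $\mathfrak d^\infty$ is the last term of the lower central series of a Lie algebra $\mathfrak d$.
- $F$ is the free group on the standard generators of $\Gamma$, and $\partial\in F$ is the surface relator. The group $\mathcal M$ of automorphisms of $F$ fixing $\partial$ is the mapping class group of $S$ minus a disc [FM], and $\mathcal I$ is its Torelli subgroup. We regard $\phi\in\mathcal M$ as the transformation $\rho\mapsto\rho\circ\phi$, and compose transformations.

## 1. The character variety and its fibers.

### 1.1. Structure of the group.

Let $G$ be amenable, so that its Levi factor is compact. The ideal $\mathfrak n$ consists of nilpotent matrices, so $N=\exp\mathfrak n$ is closed and simply connected. We have $G/N\simeq C\times\mathbb R^\nu$, where $C$ is a maximal compact subgroup of $G$. By van Est's theorem, $\mathrm H^2_c(G,\mathbb R)=\mathrm H^2(\mathfrak g,\mathfrak c)$.

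Until Section 6.2 we assume that this group vanishes. In particular:

$(*)$ Every $2$-cocycle $\omega$ on $\mathfrak g$ with $\omega(\mathfrak c,\cdot)=0$ equals $\mu([\cdot,\cdot])$ for some $\mu\in\mathfrak g^*$.

**Lemma 3.** *A finite cover of $G$ has the form $L\ltimes N$ with $L=A\times K$. Here $K$ is compact and simply connected, $A$ is the product of a torus and $\mathbb R^\nu$, and $\nu\le1$. Moreover $[\mathfrak g,\mathfrak n]=\mathfrak n$.*

*Proof.* Let $Q$ be a simply connected nilpotent quotient of $G$ of maximal dimension. If $\nu\ge2$, then $\dim Q\ge2$, so $\mathrm H^2(\mathfrak q)\neq0$ [Dix]. Thus $Q$ has a non-split central extension $\hat Q$ by $\mathbb R$. The map $G\to Q$ lifts to $\hat Q$, and the lift is onto because $\mathbb R\subset[\hat Q,\hat Q]$. This contradicts maximality.

So $\nu\le1$, and $\mathbb R^\nu$ lifts to a subgroup commuting with $C$. This splits the extension. Finally $\mathfrak n=[\mathfrak g,\mathfrak a+\mathfrak n]=[\mathfrak g,\mathfrak n]$. ∎

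We replace $G$ by this cover; Zariski density still refers to the image in the original group. Since $[G,G]=K\ltimes N$ is simply connected, a type is an element $z\in K$ in the kernel of the covering. The representations of this type are finitely covered by
$$X=\{\rho\in G^{2g}:\rho(\partial)=z\}.$$
As $z$ is central, $\Gamma$ acts through any $\rho\in X$ on $\mathfrak g$, on its subquotients and on their duals.

Put $Y=\{y\in K^{2g}:y(\partial)=z\}$. The *linear part* of $\rho$ is its image $\ell=(\alpha,y)\in A^{2g}\times Y$. The fiber over $\ell$ is written $X_\ell$, and the splitting $G=NL$ identifies it with an algebraic subset of $N^{2g}$.

The differential of $\rho\mapsto\rho(\partial)$ has image $\sum_\gamma(\mathrm{Ad}\,\rho(\gamma)-1)\mathfrak g$, and the same holds with $\mathfrak n$ for variations along $N^{2g}$ [Go1]. Hence, near a Zariski dense point, $X$ and $Y$ are manifolds and $\rho\mapsto\ell$ is a submersion. At such a point $y$ is dense in $K$, which is an open condition. Almost every $\alpha$ is dense in $A$, and then $\ell$ is dense in $L$ because $K$ is perfect.

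Zariski density at a point is certified by countably many analytic minors, one for each degree of polynomials. So it holds almost everywhere near any point where it holds. Finally, dense $\ell$ exist for every $z$: choose a dense pair in $K$ for the first handle, and use that every element of $K$ is a commutator.

### 1.2. Dense subgroups.

Fix a sufficiently small absolute constant $\epsilon_*>0$. Call a set of matrices *small* if it preserves a flag and, for suitable norms, induces maps within $\epsilon_*$ of the identity on the successive quotients. We need a form of the Zassenhaus lemma.

**Lemma 4.** *Let $\Sigma$ be small. Let $\mathfrak d$ be the Lie algebra generated by $\log\Sigma$, and $\mathsf D$ the corresponding connected Lie group. The closure in $\mathsf D$ of every term of the lower central series of $\langle\Sigma\rangle$ contains $\exp\mathfrak d^\infty$.*

*Proof.* We may assume that $\Sigma$ is finite and, after rescaling along the flag, within $2\epsilon_*$ of the identity. Let $\mathsf D_0$ be the identity component of the closure of $\langle\Sigma\rangle$ in $\mathsf D$. Its Lie algebra $\mathfrak d_0$ is stable under $\mathrm{Ad}\,\Sigma$, so it is an ideal.

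The quotient norm on $\mathfrak d/\mathfrak d_0$ satisfies $\|[x,x']\|\le2\|x\|\|x'\|$. By the Campbell–Hausdorff formula, the logarithms of the iterated commutators of $\Sigma$ tend to $0$ there. The image of $\langle\Sigma\rangle$ in $\mathsf D/\mathsf D_0$ is discrete, so they vanish from some length on. A last non-zero one is central. Dividing by it and repeating, we find that $\mathfrak d/\mathfrak d_0$ is nilpotent. Thus $\mathfrak d^\infty\subset\mathfrak d_0$.

To pass from one term of the series to the next, use the curves $[s,\exp tx]$ with $s\in\Sigma$ and $x\in\mathfrak d^\infty$. Their derivatives $(\mathrm{Ad}\,s-1)x$ span $[\mathfrak d,\mathfrak d^\infty]=\mathfrak d^\infty$. ∎

Fix a neighborhood $\Omega$ of $1$ in $L$, small enough for each use of Lemma 4 below. If $\ell$ is dense, the words $w$ with $\ell(w)\in\Omega$ generate $F$, since $L$ is connected. Their images under $\rho$ form a small set in a faithful representation of $G$ in which $N$ is unipotent. Let $\mathfrak d_\rho\subset\mathfrak g$ be generated by their logarithms.

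For a simple complex module $V$, put $M_V=\mathrm{Hom}_G(\mathfrak n_{\mathbb C},V)$ and $\mathrm H_V=\mathrm H^1(\Gamma,V)$. If $M_V\ne0$, then $V$ is non-trivial, so $\dim \mathrm H_V=(2g-2)\dim V$ for dense $\ell$. Each $\pi\in M_V$ defines an affine action of $G$ on $V$. Composing with $\rho$ gives a linear map
$$j_V:M_V\longrightarrow \mathrm H_V.$$
We call $\rho$ *full* if every $j_V$ is injective. Let $X^*_\ell$ be the set of full points of $X_\ell$, and $\mathbf X^*_\ell\subset N_{\mathbb C}^{2g}$ the set of full complex points.

**Lemma 5.** *If $\ell$ is dense, the following are equivalent: $\rho$ is full; $\mathfrak d_\rho=\mathfrak g$; $\rho$ is dense; $\rho$ is Zariski dense. At a point of $\mathbf X_\ell^*$, the logarithms generate $\mathfrak g_{\mathbb C}$ over $\mathbb C$.*

*Proof.* Let $\rho$ be full, and work over $\mathbb C$. The algebra $\mathfrak d_\rho$ maps onto $\mathfrak l$. If it does not contain $\mathfrak n$, the image of $\mathfrak d_\rho\cap\mathfrak n$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$ is a proper submodule, so it is killed by some non-zero $\pi\in M_V$. The image of $\mathfrak d_\rho$ in $\mathfrak l\ltimes V$ is then a complement to $V$. As $\mathrm H^1(\mathfrak l,V)=0$, it fixes a point of $V$, and $j_V(\pi)=0$. This is a contradiction.

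If $\mathfrak d_\rho=\mathfrak g$, Lemma 4 shows that the closure of the image contains $N$. So $\rho$ is dense, and hence Zariski dense.

If $j_V(\pi)=0$ with $\pi\neq0$, the image of $\rho$ lies in a conjugate of $L\ltimes\exp(\mathfrak n\cap\ker\pi)$. This connected group does not contain $[G,G]$, so it is not Zariski dense [Bor, 7.9]. ∎

### 1.3. Structure of the fibers.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of the Zariski closure of $G$ in $\mathrm{Aut}(\mathfrak n)$. It contains $\mathrm{ad}\,\mathfrak n$. Put
$$\mathfrak n_1=\mathfrak n,\qquad\mathfrak n_{j+1}=\mathfrak u\,\mathfrak n_j,\qquad N_j=\exp\mathfrak n_j,\qquad V_j=\mathfrak n_j/\mathfrak n_{j+1}.$$
Then $V_j$ is the largest semisimple quotient of the $G$-module $\mathfrak n_j$. The Leibniz rule gives $[\mathfrak n_i,\mathfrak n_j]\subset\mathfrak n_{i+j}$.

**Proposition 6.** *Let $\ell$ be dense. Then $X_\ell^*\ne\emptyset$ if and only if $g\ge g_0$. If $g>g_0$, then $X^*_\ell$ is connected, and $\mathbf X^*_\ell$ is a smooth irreducible variety with finite Picard group and no non-constant invertible regular function.*

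*Proof.* We first work over $\mathbb C$. Let $\mathbf X_j$ be the set of full solutions of $\rho(\partial)=z$ modulo $N_{j+1}$ which lift to solutions modulo $N_{j+2}$. For large $j$ this is $\mathbf X^*_\ell$. By Lemma 5, applied to any lift of the generators, $\Gamma$ and $G$ have the same coinvariants in the modules below.

*The higher levels.* For $j\ge2$, the quotient $\mathfrak w=\mathfrak n_j/\mathfrak n_{j+2}$ is abelian. The lifts modulo $N_{j+2}$ of a point of $\mathbf X_{j-1}$ are the solutions of an affine equation. Its linear part $\mathfrak w^{2g}\to\mathfrak w$ has cokernel $\mathfrak w_G=(V_j)_G$. The obstruction in this cokernel is the obstruction to lifting modulo $N_{j+1}$, so it vanishes. Hence the fiber of $\mathbf X_j\to\mathbf X_{j-1}$ is an affine space under $\mathrm Z^1(\Gamma,\mathfrak w)/\mathrm Z^1(\Gamma,V_{j+1})$. All ranks are constant, so this map is an affine bundle, defined over $\mathbb R$.

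*The first level.* A solution modulo $N_2$ is a cocycle $u\in\mathrm Z^1(\Gamma,V_1)$. The obstruction to lifting it lies in $(V_2)_G$. Let $\mu\neq0$ be an invariant linear form on $\mathfrak n_2$. As $V_1$ has no trivial summand, the $L$-module $\mathfrak n/\ker\mu$ splits as $V_1\oplus\mathbb C$. So $\mu$ sends the obstruction to $\frac12\omega(u\cup u)$, where $\omega=\mu([\cdot,\cdot])$.

By $(*)$, every invariant alternating form $\omega$ on $V_1$ arises in this way. Invariant symmetric forms vanish on $u\cup u$ automatically. Therefore $u$ lifts if and only if
$$j_V(M_V)\perp j_{V^*}(M_{V^*})\quad\text{for all }V,\tag{1}$$
for the Poincaré pairing of $\mathrm H_V$ and $\mathrm H_{V^*}$. Thus $\mathbf X_1$ is an affine bundle, with fiber the coboundaries, over the variety $\mathbf T$ of families of injective maps $(j_V)$ satisfying (1).

*The variety $\mathbf T$.* If $\mathbf T\neq\emptyset$, then $r_V=\dim \mathrm H_V-m_V-m_{V^*}\ge0$ for all $V$, that is, $g\ge g_0$.

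If $g>g_0$, then $r_V\ge2\dim V$. By Witt's theorem, $\mathbf T$ is homogeneous under a semisimple group $\mathbf G$. This group has a factor $\mathrm{SL}(\mathrm H_V)$ for each pair $V\not\simeq V^*$, and a factor $\mathrm{Sp}(\mathrm H_V)$ or $\mathrm{SO}(\mathrm H_V)$ for each self-dual $V$. The stabilizer is an extension of a product of groups $\mathrm{SL}_{r_V}$, $\mathrm{Sp}_{r_V}$, $\mathrm{SO}_{r_V}$ by a unipotent group. In the orthogonal case $V$ is symplectic, so $r_V\ge4$. Hence the stabilizer has no non-trivial character.

It follows that $\mathrm{Pic}\,\mathbf T$ embeds in the finite group $\mathrm{Pic}\,\mathbf G$ [KKV, §3]. Invertible functions on $\mathbf T$ are constant, since they are constant on $\mathbf G$. Both properties pass to affine bundles.

*The real points.* Decompose $V_1$ into real simple modules, with commutants $\mathbb D=\mathbb R,\mathbb C$ or $\mathbb H$. A self-dual one carries an invariant inner product, so its cohomology carries a non-degenerate skew-Hermitian form over $\mathbb D$. This form is hyperbolic: over $\mathbb C$ its signature is zero by Hodge theory and Riemann–Roch, and over $\mathbb H$ its rank is even. So $\mathbf T(\mathbb R)\ne\emptyset$ whenever $g\ge g_0$.

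By Witt's theorem, $\mathbf T(\mathbb R)$ is homogeneous under a product of groups $\mathrm{GL}_r(\mathbb D)$, $\mathrm{Sp}_{2r}(\mathbb R)$, $\mathrm U(r,r)$ and $\mathrm{SO}^*(4r)$. Only $\mathrm{GL}_r(\mathbb R)$ is disconnected, and for $g>g_0$ the stabilizer meets both of its components. So $\mathbf T(\mathbb R)$ and $X^*_\ell$ are connected. ∎

With Lemma 5 and the end of Section 1.1, this proves Theorem 2(1).

## 2. Ergodicity on the base.

**Proposition 7.** *$\mathrm{Mod}(S)$ acts ergodically on each type in $\chi(\Gamma,C\times\mathbb R^\nu)$, for $\nu\le1$.*

*Proof.* A type $Z$ in $\chi(\Gamma,C)$ is a connected component. The action on $Z$ preserves the finite symplectic measure and is ergodic by [PX]. Let $\nu=1$, and let $Z'$ be the space of ergodic components of the Torelli group in $Z$. It is an ergodic probability space for $\mathrm{Sp}_{2g}(\mathbb Z)$.

An invariant function on $Z\times\mathbb R^{2g}$ factors through $Z'\times\mathbb R^{2g}$. It therefore corresponds to a function on the induced $\mathrm{Sp}_{2g}(\mathbb R)$-space which is invariant under the stabilizer of a non-zero vector. By Moore's theorem [Moo], a closed non-compact subgroup of $\mathrm{Sp}_{2g}(\mathbb R)$ is ergodic on every ergodic probability space of that group. So the function is constant. ∎

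## 3. The Torelli group action near a trivial handle.

We now assume $g>g_0$. Write
$$F=F'*\langle a,b\rangle,\qquad F'=\langle x_1,\dots,x_{2g-2}\rangle,\qquad\partial=\partial'c,\qquad c=ab^{-1}a^{-1}b.$$
By Proposition 6 in genus $g-1$, there is a dense $x_0:F'\to G$ with $x_0(\partial')=z$. Put $\rho_0=(x_0,1,1)\in X$, and let $\ell_0=(\alpha_0,y_0)$ be its linear part.

### 3.1. Maps between fibers.

Choose exponential coordinates on $N$ adapted to the filtration, and give weight $j$ to those of $V_j$. Let $\mathcal H$ be the group of polynomial automorphisms of $N^{2g}$ which preserve the weighted degree of polynomials. It is an algebraic subgroup of $\mathrm{GL}(E)$, where $E$ is dual to the space of polynomials of weighted degree at most $\dim N$. Evaluation embeds $N^{2g}$ equivariantly in $E$.

Each $h\in\mathcal H$ induces *graded parts* in the groups $\mathrm{GL}(V_j^{2g})$. Suppose that the graded parts of a subset of $\mathcal H$ preserve flags and are close enough to the identity on the successive quotients. Filtering monomials by weight and by number of factors shows that the subset is small.

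An element $\phi\in\mathcal M$ maps the copy of $N^{2g}$ over $\ell$ to the one over $\phi\ell$ by a *fiber map* $\phi_\ell\in\mathcal H$, which is analytic in $\ell$. Its graded parts are the differentials of $\phi$ at $\ell\in(L\ltimes V_j)^{2g}$ along $V_j^{2g}$.

### 3.2. Pushes and twists.

Consider an automorphism $\psi$ of $F'*\langle a\rangle$ which fixes $\partial'a$, induces the identity of $F'$ when $a$ is killed, and sends $a$ to $WaW^{-1}$. It defines
$$D:(x,a,b)\longmapsto(\psi(x),\,WaW^{-1},\,Wb).$$
These maps form a subgroup $\Delta\subset\mathcal M$. The image $w(D)\in F'$ of $W$ defines a homomorphism $w:\Delta\to F'$.

Geometrically, $D$ pushes one foot of the last handle along a loop [FM, §4.2]. In particular $w$ is onto. For each $i$, there is a loop which crosses $x_i$ once and misses the other $x_j$. Pushing along it multiplies $x_i$ by a conjugate of $a^{\pm1}$ and fixes the other $x_j$.

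In homology, $\Delta$ is unipotent for the flag $\langle a\rangle\subset\langle a,x\rangle\subset\langle a,x,b\rangle$. So the third term of its lower central series lies in $\mathcal I$.

We use three more kinds of maps.

- The *handle push* $P_D\in\mathcal I$ is $(x,a,b)\mapsto(\psi(x),WaW^{-1},WbW^{-1})$, with $c$ substituted for $a$ in the words $\psi(x)$ and $W$.
- $T_D=D^{-1}TD\in\mathcal I$, where $T$ is the separating twist conjugating $a$ and $b$ by $c$.
- $J$ is a mapping class of the last handle which acts on its homology by a quarter turn.

Tangent vectors are written as cocycles, with values $(v,\xi,\eta)$ on $(x,a,b)$.

**Lemma 8.** *In any Lie group, put $k_D=\mathrm{Ad}\,x(w(D))$. Then $D(x,1,b)=(x,1,x(w(D))b)$, while $P_D$, $T_D$ and $J$ fix $(x,1,1)$. At that point their differentials are*
$$\begin{aligned}
dD(v,\xi,\eta)&=(v+\tau_D\xi,\ k_D\xi,\ k_D\eta+\tau'_D(v,\xi)),\\
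dP_D(v,\xi,\eta)&=(v,\ k_D\xi,\ k_D\eta),\\
dT_D(v,\xi,\eta)&=(v,\ \xi,\ \eta+(2-k_D-k_D^{-1})\xi),\\
dJ(v,\xi,\eta)&=(v,\ \eta,\ -\xi),
\end{aligned}$$
*for some linear maps $\tau_D,\tau'_D$. The images of the $\tau_D$ span all values of $v$.*

*Proof.* The formulas for $D$ and $J$ follow from the definitions, and the last assertion follows from the special pushes above. At $(x,1,b)$, with $k=\mathrm{Ad}\,b$, a cocycle takes the value $(1-k^{-1})\xi$ on $c$. This vanishes for $b=1$, which gives $dP_D$. It also shows that $dT$ adds $(1-k)(1-k^{-1})\xi$ to $\eta$. Conjugating by $dD$ gives $dT_D$. ∎

The points of $\Delta\ell_0$ differ only in their last entry, and the fiber map of $D$ does not depend on that entry. Hence $D\mapsto D_{\ell_0}$ is a homomorphism $\Delta\to\mathcal H$. By Lemma 8, the elements with $\ell_0(w(D))\in\Omega$ have small image.

### 3.3. An open orbit.

Call $h\in\mathcal H$ a *limit map* if $h=\lim(\phi_n)_{\ell_0}$ with $\phi_n\in\mathcal I$ and $\phi_n\ell_0\to\ell_0$. Limit maps preserve $X_{\ell_0}$.

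Let $\mathfrak e$ be generated by the logarithms of the limit maps whose graded parts lie in a fixed small open neighborhood of the identity. Put $\mathfrak i=\mathfrak e^\infty$. By Lemma 4, the vector fields in $\mathfrak i$ are tangent to $X_{\ell_0}$. The tangent space of $X_{\ell_0}$ at $\rho_0$ is $\mathrm Z^1(\Gamma,\mathfrak n)$.

**Proposition 9.** $\mathfrak i(\rho_0)+\mathrm B^1(\Gamma,\mathfrak n)=\mathrm Z^1(\Gamma,\mathfrak n)$.

*Proof.* We first produce limit maps. Let $\tilde x$ be $x_0$, or a lift of $x_0$ to $\mathfrak n^*\rtimes G$. Define $\mathfrak d_{\tilde x}$ as in Section 1.2, and let $\lambda\in\mathfrak d_{\tilde x}^\infty$ have image $0$ in $\mathfrak l$. Apply Lemma 4 to the homomorphism $D\mapsto(\tilde x(w(D)),D_{\ell_0})$. A surjection of Lie algebras maps last lower central terms onto each other, so $\lambda$ lifts to a pair $(\lambda,\lambda')$ covered by that lemma. For every $t$ there are therefore $D_n\in\Delta\cap\mathcal I$ with
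$$\tilde x(w(D_n))\to\exp t\lambda,\qquad(D_n)_{\ell_0}\to\exp t\lambda'.\tag{2}$$
In particular $\exp t\lambda'$ is a limit map, and $\lambda'\in\mathfrak e$.

*Step 1: $\mathfrak i(\rho_0)$ contains $\mathfrak n^2=\{(0,\xi,\eta)\}$.* Take $\tilde x=x_0$ and $\lambda\in\mathfrak n\subset\mathfrak g^\infty$. Then $\exp(t\lambda')\rho_0=(x_0,1,\exp t\lambda)$. Conjugating also by $J$, we get $\mathfrak e(\rho_0)\supset\mathfrak n^2$.

If $\ell_0(w(D))\in\Omega$, the field $\log(P_D)_{\ell_0}$ belongs to $\mathfrak e$ and vanishes at $\rho_0$. Its linearization acts on $\mathfrak n^2$ by $\mathrm{ad}\log x_0(w(D))$. These logarithms generate $\mathfrak g$, and $[\mathfrak g,\mathfrak n]=\mathfrak n$, so the images of these operators span $\mathfrak n^2$. Taking brackets repeatedly, we see that every lower central term of $\mathfrak e$, evaluated at $\rho_0$, contains $\mathfrak n^2$.

Now let $\beta\in\mathrm Z^1(\Gamma,\mathfrak n^*)$ annihilate $\mathfrak i(\rho_0)$ for the cup product $\langle\cdot,\cdot\rangle$. By Poincaré duality, it suffices to show that $\beta$ is a coboundary. Its product with $(0,\xi,\eta)$ is $\pm(\beta(a)\eta-\beta(b)\xi)$. So *every such $\beta$ vanishes on $a$ and $b$*.

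*Step 2: $\beta$ comes from $G$.* Take $\tilde x=(\beta,x_0)$ and $\lambda\in\mathfrak d^\infty_{\tilde x}\cap\mathfrak n^*$, and use (2) with $t=1$. The map $h=\exp\lambda'$ fixes $\rho_0$ and normalizes $\mathfrak i$. By Lemma 8, the transforms of $\beta$ by $D_n$ converge to a cocycle $\beta'$ with $\beta'(b)=\lambda$. Mapping classes preserve cup products, so $\langle\beta',dh(u)\rangle=\langle\beta,u\rangle$ for all $u$. Thus $\beta'$ annihilates $\mathfrak i(\rho_0)$, and $\lambda=0$.

Since $\mathfrak d_{\tilde x}$ maps onto $\mathfrak g$, it follows that $\mathfrak d_{\tilde x}\cap\mathfrak n^*$ is a submodule on which $\mathfrak g$ acts nilpotently. But $\mathfrak n^*$ has no non-zero invariant vector, so this submodule is zero. Hence $\mathfrak d_{\tilde x}$ is the graph of a Lie algebra cocycle $\dot\Xi:\mathfrak g\to\mathfrak n^*$.

Integrate it on the universal cover of $G$. The values on central elements are invariant vectors, hence zero. We obtain a cocycle $\Xi:G\to\mathfrak n^*$ with $\Xi(z)=0$ and $\beta=\Xi\circ\rho_0$.

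*Step 3: $\dot\Xi(\eta)\eta=0$ for all $\eta\in\mathfrak n$.* The formula $\theta_\rho(u)=\langle\Xi\circ\rho,u\rangle$ defines an $\mathcal M$-invariant $1$-form along the fibers. It is invariant under limit maps, and by Lemma 4 under $\exp\mathfrak i$. It vanishes on $\mathfrak i(\rho_0)$, hence along the whole orbit of $\rho_0$. So $d\theta$ vanishes on $\mathfrak i(\rho_0)$.

On the surface $(s,t)\mapsto(x_0,e^{s\eta},e^{t\eta})$ in $X_{\ell_0}$, the cup product is computed on the last handle, and
$$\theta=\pm\big(\dot\Xi(\eta)\eta\big)(s\,dt-t\,ds).$$
By Step 1 this surface is tangent to $\mathfrak i(\rho_0)$ at $\rho_0$. The claim follows.

*Step 4.* For $n,n'\in\mathfrak n$ and $l,l'\in\mathfrak l$, put
$$\omega(n+l,n'+l')=\dot\Xi(n+l)n'-\dot\Xi(l')n.$$
This form is alternating by Step 3, and it is closed because $\dot\Xi$ is a cocycle. Changing $\Xi$ by a coboundary, we may assume that it vanishes on the maximal compact subgroup. Then $(*)$ gives $\omega=\mu([\cdot,\cdot])$. So $\dot\Xi$, $\Xi$ and $\beta$ are coboundaries. ∎

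## 4. Moving in the compact directions.

Limit maps are defined on a single fiber, which has measure zero. The next proposition allows us to use them on measurable functions. It is trivial when $K=1$.

**Proposition 10.** *There are a neighborhood $\mathcal B$ of $\alpha_0$ and a neighborhood $\mathcal U$ of $y_0$ in the complexification of $Y$ with the following property. For each $y\in Y$ near $y_0$, some sequence in $\mathcal I$ converges uniformly on $\mathcal B\times\mathcal U$, together with its fiber maps, to a fibered map $R_y$ sending $y_0$ to $y$. Moreover $R_y\to\mathrm{id}$ uniformly as $y\to y_0$.*

### 4.1. A finite dimensional model.

Let $\mathfrak k_i$ be the simple factors of $\mathfrak k$. Write $y_0=(\bar x,1,1)$, and write nearby points as $(e^v\bar x,e^\xi,e^\eta)$. Give $v$ weight $2$ and $\xi,\eta$ weight $1$, and let $\delta_t$ be the corresponding dilations.

The differential $d$ of $\partial'$ at $\bar x$ is onto. Up to terms of weight at least $3$, the equation of $Y$ is $dv+\zeta=0$, where $\zeta=[\eta,\xi]$. As coordinates on $Y$ we take $(v',\xi,\eta)\in\mathbb R^m$, where $v'$ is a projection of $v$ to $\ker d$.

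Let $\Sigma$ consist of the maps $P_D$, $T_D$ and $JT_DJ^{-1}$ with $\ell_0(w(D))\in\Omega$. By Lemma 8, each $\phi\in\langle\Sigma\rangle$ has a *symbol*
$$\sigma(\phi)=\lim_{t\to0}\delta_t^{-1}\phi\,\delta_t:(v',\xi,\eta)\longmapsto(v'+q(\xi,\eta),\,M(\xi,\eta)),$$
with $q$ quadratic and $M$ linear. Such maps form a linear group $\mathcal Q$, acting on polynomials of weight at most $2$. The map $\phi\mapsto\hat\phi=(\sigma(\phi),\phi_{\ell_0})$ is a homomorphism to $\mathcal Q\times\mathcal H$, and the image of $\Sigma$ is small.

**Lemma 11.** *Some term $\Lambda$ of the derived series of $\langle\Sigma\rangle$ maps onto a dense subgroup of a connected perfect Lie group $H\subset\mathcal Q\times\mathcal H$. If all components $\eta_i$ are non-zero, the $H$-orbit of $p=(0,0,\eta)$ is open in $\mathbb R^m$.*

*Proof.* Let $\mathfrak h$ be the last derived term of the Lie algebra generated by $\log\hat\Sigma$. It is perfect, hence algebraic, so the corresponding group $H$ is closed. By Lemma 4 the closure of $\langle\hat\Sigma\rangle$ contains $H$. A deep derived term is therefore contained in $H$ and dense in it.

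By Burnside's theorem, the maps $1-k_D$ with $\ell_0(w(D))\in\Omega$ span $\bigoplus\mathrm{End}\,\mathfrak k_i$. So the maps $2-k_D-k_D^{-1}$ span its symmetric part. By Lemma 8, the action of $\mathfrak h$ on $(\xi,\eta)$ contains $\bigoplus\mathfrak{sp}(\mathfrak k_i\oplus\mathfrak k_i)$, whose group is transitive on $\prod(\mathfrak k_i^2\setminus0)$. It remains to produce all directions $v'$ at points where every $\zeta_i$ is non-zero.

The symbol of $P_D$ acts by $k_D$ on $\xi$ and $\eta$, and by $(v,\zeta)\mapsto(v+\tau_D\zeta,k_D\zeta)$. The logarithms of these linear maps generate a subalgebra $\mathfrak b\subset\mathfrak k\ltimes\mathrm{Hom}(\mathfrak k,\mathfrak k^{2g-2})$ which maps onto $\mathfrak k$. The kernel $\mathfrak t$ is stable under precomposition by $\bigoplus\mathrm{End}\,\mathfrak k_i$. Hence $\mathfrak b$ is perfect, so its action is contained in that of $\mathfrak h$. Also $\mathfrak t\zeta=\mathfrak t\mathfrak k$ when every $\zeta_i\ne0$.

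Let $\lambda$ be a linear form on $\mathfrak k^{2g-2}$ which kills $\mathfrak t\mathfrak k$. Modulo $\mathfrak t\mathfrak k$, the algebra $\mathfrak b$ acts through the semisimple algebra $\mathfrak k$. So $\lambda$ extends to an invariant form $\lambda(v)+\mu(\zeta)$. It is invariant under all $D\in\Delta$, since those with $\ell_0(w(D))\in\Omega$ generate $\Delta$.

The form $\mu(dv+\zeta)$ is also invariant, because pushes fix the boundary word. Thus $\lambda-\mu\circ d$ kills the image of every $\tau_D$, and it vanishes by Lemma 8. Hence $\mathfrak t\mathfrak k\supset\ker d$. ∎

### 4.2. Proof of Proposition 10.

Fix $p$ as in Lemma 11, with $|p|<1/2$. Let $B_t$ be the ball of radius $t$ in $\mathbb C^m\times E_{\mathbb C}$; we identify $\mathbb C^m$ with $\mathbb C^m\times0$. Choose a small closed real ball $U\subset\mathbb R^m$ around $p$ such that any two points of $U$ are related by an element of $H$ within $1/10$ of the identity in $C^1(B_2)$.

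We rescale the chart of $Y$ by a dilation, to be chosen below. For each $\alpha$, an element $\phi\in\mathcal I$ acts holomorphically by $(y,n)\mapsto(\phi y,\phi_{(\alpha,y)}n)$. Write $\|\phi\|_t$ for its uniform distance to the identity on $B_t$. All norms include a supremum over $\alpha\in\mathcal B$. By rescaling and shrinking $\mathcal B$, any finitely many elements $\phi\in\Lambda$ can be made arbitrarily close to $\hat\phi$ on $B_5$.

Take a small $\epsilon>0$ and a basis $(Z_i)$ of $\mathfrak h$. Choose a finite symmetric set $\Sigma_0\subset\Lambda$ whose image approximates the elements $\exp(\pm\epsilon Z_i)$ to within $O(\epsilon^2)$. By density and the compactness of $U$, we can then choose the scale and $\mathcal B$ so that $\|\phi\|_4=O(\epsilon)$ on $\Sigma_0$ and:

$(\mathrm I_0)$ For $q,q'\in U$, some $\gamma\in\Lambda$ within $1/5$ of the identity in $C^1(B_2)$ satisfies $|\gamma q-q'|\le\epsilon$.

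Put $\epsilon_k=\epsilon^{2^k}$. Below, $\kappa$ denotes constants independent of $k$ and $\epsilon$, and $s\lesssim s'$ means $s\le\kappa^{2^k}s'$.

*Step 1: commutators.* Let $\Sigma_{k+1}$ be the set of commutators of two elements of $\Sigma_k$. If $\|\phi^{\pm1}\|_t$ and $\|\psi^{\pm1}\|_t$ are at most $s\le\delta/8$, Cauchy's estimate gives $\|[\phi,\psi]\|_{t-\delta}\le\kappa s^2/\delta$. Using $\delta=2^{-k-1}$ at stage $k$, we obtain
$$\|\phi\|_3\lesssim\epsilon_k\quad\text{for }\phi\in\Sigma_k.\tag{3}$$

Let $u_k$ be the largest norm of an element of $\log\hat\Sigma_k$. Let $l_k$ be the radius of the largest ball around $0$ in the convex hull of this set in $\mathfrak h$. As $\mathfrak h$ is perfect, the Campbell–Hausdorff formula gives
$$u_{k+1}\le\kappa u_k^2,\qquad l_{k+1}\ge l_k^2/\kappa-\kappa u_k^3.$$
For small $\epsilon$, induction gives $\epsilon_k\lesssim l_k\le u_k\lesssim\epsilon_k$. Since the orbit of $p$ is open, there are $\phi_1,\dots,\phi_m\in\Sigma_k$ with
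$$|\det(\sigma(\phi_i)p-p)|\gtrsim\epsilon_k^m.$$

Put $\Theta(y)=\det(\phi_iy-y)$. The determinant for the symbols is the lowest weighted homogeneous part of $\Theta$. Cauchy's formula for $t\mapsto\Theta(\delta_tp)$ therefore gives $\sup_{B_1}|\Theta|\gtrsim\epsilon_k^m$. By (3), $\sup_{B_3}|\Theta|\lesssim\epsilon_k^m$.

A real ball is not pluripolar. So the two-constants theorem gives $\vartheta>0$, depending only on $U$, with
$$\sup_{B_1}|\Theta|\le\big(\sup_U|\Theta|\big)^\vartheta\big(\sup_{B_3}|\Theta|\big)^{1-\vartheta}.$$
Hence $|\Theta(p_k)|\gtrsim\epsilon_k^m$ at some $p_k\in U$. By (3) and Cramer's rule, the matrix with columns $d_i=\phi_ip_k-p_k$ has inverse of norm $\lesssim1/\epsilon_k$.

*Step 2: one good point at each scale.* For $0<r\le\epsilon$, choose $k$ with $r^4<\epsilon_k\le r^2$, and put $p(r)=p_k$. We claim:

$(\dagger)$ If $q,q'$ are real points within $5r$ of $p(r)$, some $\psi\in\Lambda$ satisfies $\|\psi\|_{5/2}\le r^{2/3}$ and $|\psi q-q'|\le r^{5/3}$.

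Choose integers $|n_i|\lesssim r/\epsilon_k$ with $|q'-q-\sum n_id_i|\lesssim\epsilon_k$, and put $\psi=\prod\phi_i^{n_i}$. By (3), $\|\psi\|_{5/2}\lesssim r$. The successive images of $q$ stay at distance $\lesssim r$ from $p_k$. By Cauchy's estimate, each factor moves them by $\pm d_i$ with an error $\lesssim\epsilon_kr$. Thus $|\psi q-q'|\lesssim r^2$. For small $\epsilon$ we have $\kappa^{2^k}\le\epsilon_k^{-1/12}\le r^{-1/3}$, which proves $(\dagger)$.

*Step 3: all points at all scales.* Put $r_0=\epsilon$, $r_{j+1}=r_j^{3/2}$, $t_0=2$ and $t_{j+1}=t_j-r_j^{1/3}$. Then $t_j>3/2$. We prove by induction:

$(\mathrm I_j)$ For $q,q'\in U$, some $\gamma\in\Lambda$ satisfies $|\gamma q-q'|\le r_j$ and is within $\frac15+10\sum_{i<j}r_i^{1/3}\le\frac14$ of the identity in $C^1(B_{t_j})$.

Assume $(\mathrm I_j)$. Let $q\in U$, and let $q''$ be real with $|q''-q|\le2r_j$. Use $(\mathrm I_j)$ to find $\gamma_1$ sending $q$ within $r_j$ of $p(r_j)$. Apply $(\dagger)$ to $\gamma_1q$ and $\gamma_1q''$, and put $\varphi=\gamma_1^{-1}\psi\gamma_1$. Since $\gamma_1$ is within $1/4$ of the identity in $C^1$,
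$$\|\varphi\|_{t_j-2r_j^{2/3}}\le2r_j^{2/3},\qquad|\varphi q-q''|\le2r_j^{5/3}.$$
By Cauchy's estimate, $\varphi$ is within $4r_j^{1/3}$ of the identity in $C^1(B_{t_{j+1}})$.

Given $q,q',\gamma$ as in $(\mathrm I_j)$, take $q''=\gamma^{-1}q'$. Then $\gamma\varphi$ satisfies $(\mathrm I_{j+1})$.

Now let $q\in U$, and let $q'$ be real with $|q'-q|\le r_j$. Start the same corrections at stage $j$, with $\gamma=\mathrm{id}$. The products converge uniformly on $\mathcal B\times B_{3/2}$. The limit sends $q$ to $q'$ and is within $O(r_j^{1/3})$ of the identity.

Finally, $\bar x(w(\Delta\cap\mathcal I))$ is dense in $K$, and the point $(\bar x,1,e^\eta)$ has coordinates $(0,0,\eta)$ before rescaling. So $Dy_0\in U$ for some $D\in\Delta\cap\mathcal I$. Conjugating the limits above by this fixed $D$ proves the proposition. ∎

## 5. Proof of Theorem 2.

### 5.1. Ergodicity above the critical genus.

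Let $g>g_0$. Let $f$ be a bounded invariant measurable function on the Zariski dense characters of type $z$, viewed as a function on $X$.

*Maps over nearby linear parts.* Choose finitely many limit maps $h_i$, as in Section 3.3, whose logarithms generate $\mathfrak e$. Write $h_i=\lim(\phi_n)_{\ell_0}$. For a fixed large $n$, let $h_i(\alpha)$ be the fiber map over $(\alpha,y_0)$ of
$$R_{\phi_ny_0}^{-1}\circ\phi_n.\tag{4}$$
By Proposition 10, $h_i(\alpha)$ is as close to $h_i$ as we wish, provided that $n$ is large and then $\alpha$ is close to $\alpha_0$.

Let such an $\alpha$ be dense in $A$, and put $\ell=(\alpha,y_0)$. The maps (4) are built from mapping classes and their limits. So they preserve the value of $\partial$, commute with conjugation by $N$, and induce linear automorphisms of the spaces $\mathrm H_V$. Hence the $h_i(\alpha)$ preserve $X^*_\ell$ and $\mathbf X^*_\ell$.

Let $\mathcal E\subset\mathcal H$ be the closed group generated by the $h_i(\alpha)$ and the conjugations by $N$. Let $\mathfrak e_\alpha$ be generated by the $\log h_i(\alpha)$. By Lemma 4, $\mathfrak j=\mathfrak e_\alpha^\infty+\mathfrak n$ is contained in the Lie algebra of $\mathcal E$, where $\mathfrak n$ acts by conjugation. It is normalized by $\mathcal E$.

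The algebra $\mathfrak e_\alpha^\infty$ is spanned by the brackets of length greater than $\dim\mathcal H$ in the generators. By Proposition 9 and semicontinuity of rank, $\mathfrak j$ spans the tangent space of $X_\ell^*$ at its points near $\rho_0$.

*An orbit of full measure.* Let $\mathbf Z\subsetneq\mathbf X_\ell^*$ be the subvariety where $\mathfrak j$ does not span. Suppose that it has components of codimension one. By Proposition 6, a multiple of their sum is the divisor of a regular function $\Psi$.

For $h\in\mathcal E$, the function $(\Psi\circ h)/\Psi$ is invertible, hence constant. This defines a continuous character of $\mathcal E$. It is trivial on commutators, and hence on $\exp\mathfrak e_\alpha^\infty$ by Lemma 4. On $N$ it is polynomial, hence trivial. So $\Psi$ is killed by $\mathfrak j$, which spans the tangent space generically. Thus $\Psi$ is constant, a contradiction.

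Therefore $\mathbf Z$ has codimension at least two, and $X^*_\ell\setminus\mathbf Z$ is connected and conull. All orbits of $\mathfrak j$ in this set are open, so there is only one.

*Restricting $f$ to the fiber.* For almost every $\alpha$, the restriction of $f$ to $\bigcup_yX^*_{(\alpha,y)}$ is $\mathcal I$-invariant almost everywhere. Composition with $C^1$-convergent diffeomorphisms is continuous in $L^1_{\mathrm{loc}}$. So this restriction is also invariant under each $R_y$.

Fix such an $\alpha$. Call $y$ *regular* if there is $f_y\in L^\infty(X^*_{(\alpha,y)})$ such that, in every relatively compact product chart $(y',n)$,
$$\lim_{r\to0}\frac1{\mathrm{vol}\,B(y,r)}\int_{B(y,r)}\int|f(y',n)-f_y(n)|\,dn\,dy'=0.$$
By Lebesgue differentiation for $L^1$-valued functions, almost every $y$ is regular, and $f_y$ is then the restriction of $f$. A fibered local diffeomorphism preserving $f$ preserves regularity and transports $f_y$.

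The maps $R_y$ now show that $y_0$ is regular. The maps (4) show that $f_{y_0}$ is invariant under the $h_i(\alpha)$. It is also $N$-invariant, hence $\mathcal E$-invariant, hence constant. Using $R_y$ again, $f_y$ is constant for every $y$ near $y_0$.

*Conclusion.* The set of linear parts over which $f$ is almost everywhere constant is invariant and has positive measure. By Proposition 7 it is conull. So $f$ is a function of the linear part, and it is constant by Proposition 7 again. This proves Theorem 2(2). ∎

### 5.2. The critical genus.

Let $g\ge2$ and $d=2g-2$. Take $G=\mathbb R\ltimes(\mathbb R^d\oplus\mathbb R^d)$, where $t$ acts by $e^t$ on the first summand and by $e^{2t}$ on the second. The weight zero does not occur in $\Lambda^2\mathfrak g^*$, so $\mathrm H^2_c(G,\mathbb R)=0$. Also $g_0(G)=g$.

A Zariski dense representation gives a non-zero $\alpha\in\mathrm H^1(S,\mathbb R)$ and, for $j=1,2$, a basis of $\mathrm H^1(\Gamma,\mathbb R_{e^{j\alpha}})$. This space is the middle cohomology of the complex
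$$\mathbb R\longrightarrow\mathrm Z^1(F,\mathbb R_{e^{j\alpha}})=\mathbb R^{2g}\longrightarrow\mathbb R,$$
whose maps are the coboundary and evaluation on $\partial$. The first is injective and the second is onto, so the cohomology inherits a volume element. Let $v_j>0$ be the volume of the given basis.

An element $\phi\in\mathcal M$ acts trivially on the outer terms, and on the middle term by its Fox Jacobian. The determinant of this Jacobian is a unit of $\mathbb Z[\mathrm H_1(F)]$, so it is $\pm\gamma$ for some $\gamma\in\mathrm H_1(F)$. Hence $\phi$ multiplies $v_j$ by $e^{j\alpha(\gamma)}$. Conjugation by $t$ multiplies $v_j$ by $e^{jtd}$, and conjugation by translations does not change it.

So $v_1^2/v_2$ is an invariant continuous function on the Zariski dense characters. It is nowhere locally constant, as one sees by scaling a basis vector. This completes the proof of Theorem 2. ∎

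**Remark.** For $\mathrm{Aff}(\mathbb C)$, Section 5.1 also applies in the critical genus $2$. Here $K=1$, and the proof of Proposition 6 works with $r_V=1$. Take $\ell_0$ dense and trivial on the last handle. Evaluation on $(a,b)$ identifies $\mathrm H^1(\Gamma,\mathfrak n)$ with $\mathbb C^2$. By Lemma 8, the logarithms of the maps $T_D$ and $JT_DJ^{-1}$ generate $\mathfrak{sl}_2(\mathbb C)$ there. So Proposition 9 holds at every non-abelian point over $\ell_0$. This is essentially the computation of [Gh1], and it recovers the main theorem of that paper for all $g\ge2$.

## 6. Proof of Theorem 1.

### 6.1. The condition is sufficient.

By Theorem 2, it suffices to show that dense representations are conull in $X$ for large $g$. Call $\rho\in X$ *non-singular* if $\partial:G^{2g}\to[G,G]$ is a submersion at $\rho$. We first show that such points are dense. The use of signatures for this purpose follows Kim and Pansu [KP].

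Let $\rho\in X$ be singular. Let $\lambda\in\mathfrak g^*$ vanish on the image of $d\partial$ but not on $[\mathfrak g,\mathfrak g]$. The Hessian of $\partial$ on $\ker d\partial=\mathrm Z^1(\Gamma,\mathfrak g)$, composed with $\lambda$, is a non-zero multiple of $\lambda([u\cup u])$ [Go1].

Let $\mathfrak w\ne0$ be the symplectic quotient of $\mathfrak g$ by the kernel of $\lambda([\cdot,\cdot])$. Our quadratic form is pulled back from the non-degenerate cup form on $\mathrm H^1(\Gamma,\mathfrak w)$, a space of dimension at least $4g-4$. By Meyer's theorem [Mey], its signature is a multiple of the first Chern number of the flat symplectic bundle $\mathfrak w$. This number comes from a bounded continuous class of $\mathrm{Sp}(\mathfrak w)$. It vanishes because $\Gamma$ acts through the stabilizer of $\lambda$ in $G$, which is amenable.

By the long exact sequence, the image of $\mathrm Z^1(\Gamma,\mathfrak g)$ in $\mathrm H^1(\Gamma,\mathfrak w)$ has codimension at most $\dim G$. So our form has negative index at least $2g-2-\dim G$. For $g>\dim G$, this is at least $\dim G$.

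We now use the following fact [AS, §20.2]: if $Q$ is a quadratic map to $\mathbb R^r$ and $\lambda Q$ has negative index at least $r$ for every $\lambda\ne0$, then $Q$ has a zero at which it is a submersion. After solving the submersive part of the equation of $X$, the remaining equation is $\Phi(u)=0$, with $\Phi=Q+O(|u|^3)$. Since $t^{-2}\Phi(tu)\to Q(u)$ in $C^1$, the implicit function theorem gives non-singular points arbitrarily close to $\rho$. The singular points thus form a nowhere dense analytic subset, which is null.

By Lemma 5, a representation which is not dense takes values in one of the following proper subgroups:

- the preimage of the kernel of a non-trivial unitary character of $A$;
- the preimage of a proper closed subgroup of $K$;
- a conjugate of $L\ltimes\exp(\mathfrak n\cap\ker\pi)$, with $0\ne\pi\in M_V$.

A compact Lie group has countably many conjugacy classes of closed subgroups. So these subgroups form countably many smooth families, of dimension bounded in terms of $G$. The tuples lying in one of them have codimension at least $2g-O(1)$ in $G^{2g}$. The non-singular part of $X$ has codimension at most $\dim G$, so for large $g$ they form a null subset of it.

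### 6.2. The condition is necessary.

In each case we find two disjoint non-empty invariant open sets in one type.

Suppose that $G$ is amenable and $\mathrm H^2_c(G,\mathbb R)\neq0$. The map $\mathrm H^2(\mathfrak g,\mathfrak c)\to\mathrm H^2(\mathfrak g)$ is injective. Indeed, if a relative cocycle equals $\mu([\cdot,\cdot])$, then $\mu|_{\mathfrak c}$ is a character. It extends to a character of $\mathfrak g$, since $C$ is a direct factor of $G/N$, and we may subtract this extension from $\mu$.

So there is a central extension $\hat G$ of $G$ by $\mathbb R$ with $\mathbb R\subset[\hat{\mathfrak g},\hat{\mathfrak g}]$. Evaluating $\partial$ on lifts of the generators defines a continuous invariant function $v:\mathrm{Hom}(\Gamma,G)\to\mathbb R$. For large $g$, send the first generators of the handles to generators of a dense subgroup of $\hat G$, and the second ones to $1$. At this point $\partial:\hat G^{2g}\to[\hat G,\hat G]$ is a submersion. Hence $v$ takes both signs on the trivial type.

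Suppose now that $G$ is not amenable. Its Levi algebra contains $\mathfrak{sl}_2(\mathbb R)$, and by linearity we get a non-trivial homomorphism $\iota:\mathrm{SL}_2(\mathbb R)\to G$. Put
$$s(\rho)=\inf_{\gamma\ne1}\ \log\frac{\lambda_{\max}(\rho(\gamma))}{\lambda_{\min}(\rho(\gamma))},$$
where $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme moduli of the eigenvalues. This function is invariant and upper semicontinuous.

Let $\rho_1$ be the composition with $\iota$ of a lift of a Fuchsian representation. It is Anosov in $\mathrm{PGL}_n(\mathbb R)$. So all representations in a neighborhood of $\rho_1$ are quasi-isometric embeddings with uniform constants [GW, Theorem 5.14]. Thus $s\ge s_0>0$ on that neighborhood. Pinching a curve gives Fuchsian representations of the same type with $s<s_0$. The required open sets are $\{s<s_0\}$ and the interior of $\{s\ge s_0\}$. ∎

## 7. Open problems.

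Theorem 2 leaves one genus undecided for each group. Section 5.2 shows that both behaviors occur there.

1. For which groups is the action ergodic in genus $g_0$? In particular, is it ergodic in genus two for the similarities of $\mathbb R^n$, $n\ge3$?
2. What replaces Theorem 1 for non-linear groups, such as the universal cover of $\mathrm{SL}_2(\mathbb R)$? Both arguments of Section 6.2 use linearity.
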